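# Quantum-dot cell logic with arbitrary static asymmetries and no individual tuning

Claude

*Autonomous unpublished manuscript*

## Abstract

We have studied whether Quantum Cellular Automata (QCA) can operate when the energy offsets produced by fabrication errors are much larger than the coupling between cells. Governale *et al.* found that an untuned four-dot cell fails for a diameter error of one part in $10^4$, and that their tunable cell is unsuited to logic gates and to large circuits. We introduce a four-dot cell and a clocking sequence for which static offsets cancel. The driver is reversed periodically, a single junction of the driven cell is ramped toward resonance, and the cell stores the parity of the cycle in which its electron first tunnels. Within a rate-equation model we prove a Boltzmann-type error bound that holds uniformly over an offset range of any width. The number of cycles is proportional to the ratio of this width to the coupling, and we prove that this cost cannot be avoided. Any Boolean circuit can be operated with a fixed number of shared waveforms. For the dot spacing and depth of the original study, the decision error at 25 mK is below $3\times10^{-7}$ for all offsets up to $\pm5$ meV, about 200 times the offset that disables the original cell.

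## I. Introduction

In the QCA architecture [1], a bit is represented by the position of the electrons in a small group of quantum dots, and it is passed from a driver cell to a driven cell by the Coulomb interaction alone. The interaction must prevail over any accidental energy difference between the two logic states of the driven cell.

Governale *et al.* [2] showed how severe this requirement is. From Configuration-Interaction calculations on GaAs/AlGaAs cells defined by four holes in a gate, they found that operation is lost for a relative error of about $10^{-4}$ in one diameter, or for a displacement of one hole by 0.05 nm. They also showed that symmetry can be restored in a cell with seven separately biased gates. That remedy must be applied cell by cell, and its leads prevent the branching needed for logic gates.

Later designs have improved other aspects of robustness. Clocked cells [3] and the single-electron parametron [4] provide latching and gain, and clocked metallic shift registers tolerate random variations of their capacitances [5]. These cells still decide by sending an electron to the lower of two different dots, so an asymmetry larger than the signal fixes the outcome. Clocked molecular circuits can be oriented so as to ignore one component of a uniform field, but they fail when the other in-plane component approaches the scale set by the Coulomb coupling [6]. Recent tools evaluate the margins of a given layout by large-scale simulation [7].

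Single-electron transistor logic has the same difficulty, with a background charge margin of order $0.1e$ [8]. The closest remedies are the offset-independent memory of Likharev and Korotkov [9], in which a field-effect amplifier detects the Coulomb oscillations of a swept transistor, and proposals to encode signals in the amplitude or frequency of such oscillations, reviewed in Ref. [10]. Both rely on current-carrying transistors. We know of no field-coupled logic that works, without trimming, for independent dot offsets much larger than the coupling.

The purpose of the present work is to construct such a logic and to determine its minimum cost. If $K$ is the coupling and $W$ the width of the range of offsets, the field-coupled designs above require $W/K$ to be at most of order one. We allow any value of $W/K$, with an error bound that does not depend on it.

Several ingredients are borrowed. Removing an offset by reversing the signal is the principle of chopper stabilization [11], and coding a bit in the phase of a period-two motion goes back to the parametron [12]. The time of the first tunneling event during a ramp has been used for spin readout [13], and stepping a common detuning to cover the spread among dots has been proposed for crossbar arrays [14]. In both cases an external detector records the result. Our contribution is a cell that makes and stores the comparison by itself and can drive the next cell, together with the upper and lower bounds for its operation.

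Section II defines the cell and the model. The clocking sequence and its error bound are derived in Sec. III. In Sec. IV we prove that the number of cycles is optimal, extend the result to complete circuits, and evaluate the tolerances. All results are analytical.

## II. Statement of the problem and cell model

We wish to operate a large number of unequal cells with waveforms that are chosen without knowledge of the individual offsets.

Each cell contains one electron and four dots, with one level per dot. Relative to the central dot $C$, a starting dot $S$ lies at $(-a,0)$, and two storage dots, labeled $+$ and $-$, lie at $(0,\pm a)$. Each outer dot is connected to $C$ by a tunnel junction. The polarization is $s=\pm1$ when the electron occupies the dot $\pm$. Four plunger gates shift the dot energies, and three barrier gates open and close the junctions. There is no tunneling between cells.

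We treat the electrons as point charges at a depth $z$. As in Ref. [2], the surface is represented by image charges, so that the interaction is

$$
g(r)=\frac{e^2}{4\pi\epsilon}\left(\frac1r-\frac1{\sqrt{r^2+4z^2}}\right). \tag{1}
$$

Tunneling is sequential, as is appropriate when the tunnel coupling and the level broadening are small compared with $k_BT=1/\beta$. The electron passes from dot $X$ to dot $Y$ at a rate $\Gamma(x)$, where $x=E_Y-E_X$ is the detuning, and it returns at the rate $\Gamma(-x)$. For an open junction we assume that $\Gamma$ is nonincreasing, as in the orthodox theory, and that

$$
\Gamma(x)=e^{-\beta x}\,\Gamma(-x),\qquad \Gamma(x)+\Gamma(-x)\ge\Gamma_{\rm on}. \tag{2}
$$

For a closed junction the rates are at most $\Gamma_{\rm off}$. The function $\Gamma$ may differ from one junction to another and need not be known. We shall weaken these hypotheses at the end of Sec. III.

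Suppose that the electron is on $X$ or $Y$ and that their junction alone is opened for a time $\tau$. Let $p(t)$ be the probability of finding the electron on $Y$, conditioned on the history of the whole circuit up to the opening. The detuning may fluctuate, because other electrons move. If $x(t)\le y$ throughout, the forward rate is at least $\Gamma(y)$ and the backward rate at most $\Gamma(-y)$. Hence

$$
\frac{dp}{dt}\ge(1-p)\,\Gamma(y)-p\,\Gamma(-y). \tag{3}
$$

If $x(t)\ge y$ throughout, the opposite inequality holds. With $f(y)=1/(1+e^{\beta y})$ and $\eta=e^{-\Gamma_{\rm on}\tau}$, integration gives

$$
p(\tau)\ge(1-\eta)f(y)\quad\text{if } x(t)\le y, \tag{4}
$$

$$
p(\tau)\le f(y)\quad\text{if } x(t)\ge y \text{ and } p(0)=0. \tag{5}
$$

A *move* $X\to Y$ consists in opening the junction with a bias so large that $x\le-E_t<0$ in every cell, whatever its offset. An electron on $X$ or $Y$ then ends on $Y$, except with a probability of at most

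$$
\mu=\eta+f(E_t). \tag{6}
$$

An electron on another dot is unaffected. For a move, larger offsets require only a larger pulse. Routing of single electrons through a T-shaped junction with shared gate signals has been demonstrated in Si/SiGe [15].

We call a failed move, or tunneling through a closed junction, a *fault*. We first analyze the fault-free evolution and add the probability of faults in Sec. IV B.

## III. Alternating-ramp method

The moves $+\to C$, $-\to C$, $C\to S$ reset a cell, by bringing its electron to $S$ from any dot. The six moves

$$
+\to C,\quad C\to S,\quad -\to C,\quad C\to +,\quad S\to C,\quad C\to - \tag{7}
$$

reverse the polarization, whichever value it has. An electron on $+$ is parked on $S$ by the first two moves and taken to $-$ by the last two. An electron on $-$ is taken to $+$ by the third and fourth.

The driven cell is first reset. We then apply an even number $n$ of cycles, labeled $k=0,\dots,n-1$, each consisting of three operations.

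1. The junction $S$–$C$ of the driven cell is opened for a time $\tau$, with an applied detuning $b_k-(-1)^k\theta/2$, where $b_k=[(n-1)/2-k]\,\delta$. We call this a *test*, and we say that the cell *fires* if the electron ends on $C$.
2. The driven cell performs the move $C\to+$ if $k$ is even, and $C\to-$ if $k$ is odd.
3. Each driver is reversed by the sequence (7). This can begin together with the second operation.

Thus $b_k$ is a descending ramp with step $\delta$, and $\theta$ is an optional alternating bias. All other voltages have the same values in every test. Once the cell has fired, its electron stays in a storage dot and is unaffected by later cycles. The final polarization is therefore $(-1)^k$, where $k$ is the cycle in which the cell fired.

Let $K_j$ be the decrease of $E_C-E_S$ when the polarization of driver $j$ changes from $-1$ to $+1$. If its initial polarization is $s_j$, it has polarization $(-1)^ks_j$ during test $k$. The detuning in that test is

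$$
x(t)=h+b_k-(-1)^k\,\frac{\Phi}{2}+\xi(t),\qquad \Phi=\theta+\sum_jK_js_j. \tag{8}
$$

The offset $h$ collects everything that is constant during the sequence, including errors in the size and position of the gates, stray charges, and the fields of idle cells. The term $\xi(t)$ describes crosstalk and noise. It may depend in any way on the past evolution, including that of the driven cell.

Our main result is the following. *Suppose that $|h|\le W/2$, $|\xi(t)|\le\kappa/2$, and $|\Phi|\ge\Phi_0$, and that*

$$
m\equiv\Phi_0-\delta-\kappa>0,\qquad (n-1)\,\delta\ge W+\Phi_0. \tag{9}
$$

*Then, in the absence of faults, the driven cell ends with polarization $\operatorname{sgn}\Phi$, except with a probability*

$$
P_{\rm err}\le\frac{3}{1+e^{m/k_BT}}+2\eta. \tag{10}
$$

Neither $h$, $W$, nor $n$ appears in this bound.

To prove it, we call test $k$ favorable if $(-1)^k\Phi>0$. Favorable and unfavorable tests alternate, and the result is correct precisely when the cell fires in a favorable one. For a favorable test we define

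$$
y_k=h+b_k-\frac{|\Phi|}{2}+\frac\kappa2 .
$$

Equation (8) then gives

$$
x(t)\le y_k\ \text{ in test } k,\qquad x(t)\ge y_k+m\ \text{ in test } k+1. \tag{11}
$$

The offset has canceled from the difference between these bounds, because both tests use the same junction.

Condition on any history in which the cell has not fired before the favorable test $k$. By Eq. (4), it fires in that test with a probability $p\ge(1-\eta)f(y_k)$. By Eq. (5), it survives that test and fires in the next with a probability $q\le(1-p)f(y_k+m)$. Therefore

$$
\frac qp\le\frac{e^{\beta y_k}+\eta}{1-\eta}\,f(y_k+m)\le\frac{e^{-\beta m}+\eta}{1-\eta}\equiv\rho, \tag{12}
$$

where we have used $f(y)\le e^{-\beta y}$ and $f\le1$.

Let $Q$ be the total probability of firing in an unfavorable test that follows a favorable one. We average $q\le\rho p$ over the histories and sum over $k$. Since the cell fires at most once, the probability of a favorable firing is at most $1-Q$. Thus $Q\le\rho(1-Q)$, or

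$$
Q\le\frac{\rho}{1+\rho}=\frac{e^{-\beta m}+\eta}{1+e^{-\beta m}}\le f(m)+\eta. \tag{13}
$$

There are only two other ways to fail. The first is to fire in test 0, if that test is unfavorable. There Eq. (9) gives $x\ge\Phi_0-\kappa/2\ge m$, so the probability is at most $f(m)$.

The second is never to fire. The last favorable test has $k\ge n-2$, so Eq. (9) gives $y_k\le-\Phi_0+\delta+\kappa/2\le-m$. By Eq. (4), the cell survives it with a probability of at most $f(m)+\eta$. The sum of the three contributions is Eq. (10), which completes the proof.

The last two contributions vanish if the ramp is lengthened indefinitely at fixed $\delta$. For one driver, with $K_1=K>0$ and $\theta=\kappa=\eta=0$, the mean polarization of the driven cell then obeys

$$
s_1\langle s\rangle\ge\tanh\frac{K-\delta}{2k_BT}. \tag{14}
$$

For small $\delta$, a cell with any offset thus responds at least as well as a perfectly symmetric two-state cell with splitting $K$ in thermal equilibrium.

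Phonon-assisted rates between semiconductor dots need not be monotonic, and they can be small far from resonance [16]. The proof accommodates both features.

First, in place of monotonicity, suppose only that $\Gamma(x')\le c\,\Gamma(x)$ for $x\le x'\le x+\kappa$, with some $c\ge1$. During a test, $x(t)$ stays in an interval of width $\kappa$. Equation (3) then holds at the upper end $y$ of this interval with the rates $\Gamma(y)/c$ and $c\,\Gamma(-y)$. The opposite inequality holds at the lower end with the factors interchanged. The result (10) follows with $\kappa$ increased by $4k_BT\ln c$ and $\Gamma_{\rm on}$ divided by $c$.

Second, if $(n-3)\delta\ge W+|\Phi|$, so that the first favorable test has $y_k\ge0$, fast relaxation is needed only in the favorable tests with $-m-2\delta\le y_k\le0$. We apply Eq. (12) to these tests, and count as a failure any survival past the first one with $y_k\le-m$. For the unfavorable tests that precede this window, Eq. (5) gives a geometric series with sum at most $e^{-\beta m}/(1-e^{-2\beta\delta})$. This quantity replaces one of the three terms $f(m)$ in Eq. (10). The moves can be carried out by any method that has a small failure probability $\mu$.

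## IV. Results and discussion

### A. Minimum number of tests

The sequence of Sec. III uses a number of tests proportional to $W/K$. We now show that no other choice of waveforms avoids this.

Consider a one-electron cell with any number of dots, whose junctions form a bipartite graph, such as a chain, a square, or a star. Give the dots of one class an energy error $h/2$ and those of the other class an error $-h/2$, with $|h|\le W/2$. Every junction then has an offset $\pm h$.

The driver holds a bit $s$ and follows any prescribed motion depending on $s$. Its contribution to each detuning stays in a fixed interval of width $K$. The waveforms are arbitrary, but they are the same for all $h$ and $s$. The initial state of the cell may depend on $h$, but not on $s$.

We first suppose that the sequence consists of steps in each of which one junction is open. Both its detuning and its barrier may vary during the step, and the rates are nonincreasing in the detuning. A step whose action does not depend on $h$ or $s$, such as a fault-free move, is not counted. Every other step counts as a test.

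*If the final position of the electron gives $s$ with an error of at most $P_{\rm err}$ for all $|h|\le W/2$, the number of tests satisfies*

$$
n\ge(1-2P_{\rm err})\,\frac{W}{2K}. \tag{15}
$$

*The factor 2 in the denominator can be dropped if, in each test, either one of the two dots is known to be empty initially, or the outcome is independent of which of them was occupied.*

For the proof, fix a test and a starting dot on its junction, and orient the junction so that its offset is $+h$. Let $F(h)$ be the probability of ending on the second dot when the contribution of the driver is held at the center of its interval.

As in Eq. (3), lowering the detuning at any time can only increase this probability. Hence $F$ is nonincreasing, and for either value of $s$ the actual probability lies between $F(h+K/2)$ and $F(h-K/2)$. The difference between the two cases is at most $\Delta(h)=F(h-K/2)-F(h+K/2)$. Since $0\le F\le1$,

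$$
\int_{-W/2}^{W/2}\Delta(h)\,dh=\int_{-K/2}^{K/2}\left[F\!\left(v-\tfrac W2\right)-F\!\left(v+\tfrac W2\right)\right]dv\le K. \tag{16}
$$

Now evolve two copies of the cell, with the same $h$ and the same initial dot but opposite $s$. As long as they agree, their random outcomes can be paired so that they separate in a given test with a probability of at most the corresponding $\Delta(h)$. To give different answers as required, they must end on different dots with a probability of at least $1-2P_{\rm err}$. Thus

$$
1-2P_{\rm err}\le\sum\Delta(h), \tag{17}
$$

where the sum runs over the tests and the possible starting dots. It has at most $2n$ terms, and $n$ terms suffice in the cases specified after Eq. (15). Integration over $h$, with Eq. (16), proves both assertions.

In our sequence the dot $C$ is empty before each test, so the relevant bound is $n\ge(1-2P_{\rm err})W/K$. Conversely, for one driver and $\theta=\kappa=0$, Eq. (9) can be satisfied for every even $n>W/K+2$, by taking $\delta=(W+K)/(n-1)$. As $T\to0$ and $\eta\to0$ the error then vanishes. In this limit the minimum number of tests in this class is

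$$
\frac WK\le n_{\min}\le\frac WK+4. \tag{18}
$$

The argument also covers a cell with only two configurations, such as that of Ref. [2] in the two-state approximation. The configurations play the role of two dots, and the entire operation is one step. If $E_k$ is the splitting produced by a polarized driver, then $K=2E_k$, and Eq. (15) with $n=1$ gives

$$
\frac W2\le\frac{2E_k}{1-2P_{\rm err}}. \tag{19}
$$

At small error, no waveform can therefore raise the tolerance of that cell much beyond twice its static value $E_k$, within the rate model. Additional configurations are necessary.

A bound on the duration remains valid if several junctions are open together and the rates are not monotonic. While the two copies agree, they separate at a rate no larger than the sum of the absolute differences between their tunneling rates. The integral over $h$ of each difference is at most $K$ times the total variation of that rate as a function of the detuning. If $\Lambda(t)$ is the sum of these variations over all junctions and both directions, then

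$$
(1-2P_{\rm err})\,W\le K\int\Lambda(t)\,dt. \tag{20}
$$

For bounded $\Lambda$, the operating time must again grow linearly with $W/K$. These lower bounds do not apply to coherent control, or to cells that store a correction voltage on a floating gate.

### B. Logic circuits with shared electrodes

We place the central dots on a subset of the sites $(2ia,2ja)$ with $i+j$ even, and we refer to $i$ as the column and $j$ as the row. The drivers of the cell $(i,j)$ are those of the two cells $(i-1,j\pm1)$ that are present. From Eq. (1), the lower driver has coupling $K$ and the upper driver has coupling $-K$, where

$$
K=g(\sqrt2\,a)-g(\sqrt5\,a)-g(\sqrt{10}\,a)+g(\sqrt{13}\,a). \tag{21}
$$

Three types of cell suffice. The first has one driver and $\theta=0$. The second is the same, except that it stores on $-$ in even cycles and on $+$ in odd cycles. Between them, they copy or invert the bit of either driver.

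The third type has two drivers, with polarizations $s_l$ (lower) and $s_u$ (upper), and $\theta=K$. Then $\Phi=K(1+s_l-s_u)$, so that $|\Phi|\ge K$, and the output is $-1$ only for $s_l=-1$, $s_u=+1$. If the lower input is inverted beforehand, this is a NAND gate.

A wire is a sequence of cells that steps up or down by one row in each column. Wires at least four rows apart do not drive one another. A wire branches through the sites $(i,j)$, $(i+1,j\pm1)$, $(i+2,j\pm2)$, while the other wires move outward to make room. The reverse pattern brings two adjacent wires into a gate.

Crossings are obtained by the standard planar construction [17]. For any available two-input operation $\circ$, branching and merging of adjacent wires give

$$
(A,B)\to(A,\ A\circ B,\ B)\to\big(A\circ(A\circ B),\ (A\circ B)\circ B\big). \tag{22}
$$

If $\circ$ is NAND, one more NAND of the two outputs gives the exclusive OR. If $\circ$ is the exclusive OR, the outputs are $(B,A)$. Any Boolean circuit can thus be laid out with a number of cells polynomial in its number of gates.

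The computation proceeds in stages. In stage $i$, column $i$ is driven and column $i-1$ is reversed, as described in Sec. III. Columns whose indices agree modulo 6 share their waveforms, and the other four classes of columns are idle. With six classes, three cell types, and seven gates per cell, at most 126 waveforms are needed for a circuit of any size. Only the inputs and outputs need separate connections.

Idle cells contribute only to $h$. The other active cells contribute to $\xi(t)$, and the Appendix bounds their total effect independently of the size of the circuit.

A stage lasts $(7n+3)\tau$. During it, each cell performs at most $6n+3$ moves, and its electron faces at most three closed junctions. The probability of a fault per cell and per stage is therefore at most

$$
P_f=(6n+3)\,\mu+3(7n+3)\,\Gamma_{\rm off}\tau. \tag{23}
$$

The actual evolution coincides with the fault-free one until the first fault. In the fault-free evolution, Eq. (10) applies to each cell, conditioned on the correctness of the preceding columns. Adding the probabilities gives the following result. *If every cell satisfies the hypotheses of Eq. (10), with the intended sign of $\Phi$, a circuit of $N$ cells and $L$ columns gives a wrong output with a probability of at most*

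$$
N\,(P_{\rm err}+L\,P_f), \tag{24}
$$

*for every assignment of the offsets within their range.* No statistical assumption on the fabrication errors is involved.

### C. Tolerances for a GaAs/AlGaAs structure

We take the dot spacing and depth of Ref. [2], $a=110$ nm and $z=50$ nm, and a relative permittivity of 12.9. The four values of $g$ in Eq. (21) are 113.95, 33.42, 12.49, and 8.54 μeV, so that $K=76.6$ μeV.

Let every dot be displaced by up to 1 nm in any direction in the plane. Each distance then changes by at most 2 nm. Since $g$ is decreasing, evaluating each term at its extreme distance shows that every coupling has a magnitude between 71.8 and 81.5 μeV. The lever arms of the gates also vary, so we allow $\delta$ and $\theta$ to differ from cell to cell, as listed in Table I.

**Table I.** Ranges within which each cell may vary independently.

| Quantity | Range |
|---|---|
| Offset $h$ | −5 to 5 meV |
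| Displacement of each dot | up to 1 nm |
| Ramp step $\delta$ | 13 to 15 μeV |
| $\theta$, two-input cells | 72 to 81 μeV |
| $\theta$, one-input cells | −9 to 9 μeV |

For a two-input cell, the smallest positive value of $\Phi$ is at least $72-9.7=62.3$ μeV, and the negative value is at most $81-143.6=-62.6$ μeV. For a one-input cell, $|\Phi|\ge62.8$ μeV. We may thus set $\Phi_0=62$ μeV.

The Appendix shows that $\kappa=12$ μeV covers all crosstalk, which gives $m\ge35$ μeV in the absence of additional noise. With $W=10$ meV, Eq. (9) is satisfied for $n=800$. At 25 mK we have $m/k_BT>16.2$, and for $\Gamma_{\rm on}\tau=30$, Eq. (10) yields

$$
P_{\rm err}<3\times10^{-7}. \tag{25}
$$

With $E_t=0.1$ meV and $\Gamma_{\rm off}/\Gamma_{\rm on}=10^{-15}$, Eq. (23) gives $P_f<10^{-9}$. For a parabolic barrier of characteristic frequency $\omega_b$, this ratio of rates corresponds to raising the barrier by about $5.5\,\hbar\omega_b$.

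For comparison, the point-charge splitting of the square cell of Ref. [2], at a distance $D$ from its driver, is

$$
E_k=G(D-a)+G(D+a)-2G(D),\qquad G(r)=g(r)-g\big(\sqrt{r^2+a^2}\big). \tag{26}
$$

This equals 26 μeV for $D=280$ nm. The offsets in Table I are about 190 times larger, and the factor can be raised further by increasing $n$.

We can estimate the corresponding lithographic tolerance from the pinned-surface potential [18]. On the axis of a hole of radius $R$ in a gate biased at $V_g$, this potential is $V_gz/\sqrt{z^2+R^2}$. A small change of radius shifts the bottom of the well by

$$
|\Delta E|=e|V_g|\,\frac{zR^2}{(z^2+R^2)^{3/2}}\,\frac{|\Delta R|}{R}. \tag{27}
$$

For $R=45$ nm and $V_g=-0.5$ V the coefficient is 0.166 eV. An error of $10^{-4}$ gives 17 μeV, which is close to $E_k$ and consistent with the limit found numerically in Ref. [2]. Opposite errors of 1% in two dots give 3.3 meV, which is within the range of Table I. If the dots of the new cell have the same sensitivity, the diameter tolerance is thus relaxed a hundredfold. This last conversion is an estimate, whereas Eq. (25) is a bound within the model.

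## V. Conclusions

We have shown that the coupling between QCA cells need not exceed their static asymmetries. By testing one junction against both polarizations of the driver, a four-dot cell attains an error bound that is independent of the offsets, over a range as wide as the ramp. The same cell provides wires, branching, and universal logic with a fixed number of waveforms. Within the rate model, this removes both the precision requirement of the hole array and the individual tuning of the seven-gate cell of Ref. [2].

The price is time. With $\Gamma_{\rm on}=1\ \text{ns}^{-1}$, a stage in our example lasts about 0.17 ms. We have proved that a cost linear in $W/K$ is unavoidable for the class of cells considered, and that our sequence attains the optimal number of tests to within an additive constant in the limit of Eq. (18). Fabrication accuracy then determines the speed of the circuit, rather than whether it works.

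The scheme is clocked and does not compute by relaxing to a global ground state. It requires barrier gates that open and close reliably in every cell, several layers of wiring, and the same low temperatures as other cells of this size. We have not designed the gate stack or analyzed the heating produced by the clock, and both must be addressed in an experimental implementation.

## Appendix: Bound on the crosstalk

We measure positions in units of $a$, with the dots $C$ and $S$ of the driven cell at $(0,0)$ and $(-1,0)$. An electron at $\mathbf r$ adds

$$
u(\mathbf r)=g(a|\mathbf r-\mathbf r_C|)-g(a|\mathbf r-\mathbf r_S|)
$$

to the detuning. For each active cell other than the driven cell and its drivers, let $w$ be the difference between the largest and the smallest value of $u$ that it can produce during a test. The midpoints of these ranges are included in $h$, so we may take any $\kappa\ge\sum w$. It suffices to treat the infinite lattice with all sites occupied.

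The nearest cells in the same column are centered at $(0,\pm4)$. For the upper one, Eq. (1) gives $u=2.05$, $0.54$, $0.18$, and $-0.54$ μeV at $(0,3)$, $(0,4)$, $(0,5)$, and $(-1,4)$. Changing each distance by up to 2 nm gives $w<3.3$ μeV.

The nearest other cells in the driver column are centered at $(-2,\pm6)$. Their electrons occupy storage dots, where $u=-0.46$ and $-0.10$ μeV. With the displacements included, $w<0.5$ μeV. These four cells contribute less than 7.6 μeV.

For the remaining cells we write

$$
g(r)=\frac{e^2}{4\pi\epsilon}\int_0^{4z^2}\frac{dv}{2(r^2+v)^{3/2}}. \tag{A1}
$$

As a function of position in the plane, the integrand has Hessian eigenvalues $\tfrac32(4r^2-v)(r^2+v)^{-7/2}$ and $-\tfrac32(r^2+v)^{-5/2}$. Both have modulus at most $6/r^5$, so the Hessian of $g$ has norm at most $(e^2/4\pi\epsilon)\,24z^2/r^5$.

A difference of two values of $u$ is a double integral of this Hessian, along the segment $SC$ and along a segment of length at most $2a$ within the other cell. If $da$ is the distance from $SC$ to the convex hull of that cell, then

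$$
w\le\frac{e^2}{4\pi\epsilon}\,\frac{48z^2}{a^3d^5}<\frac{10.07\ \text{meV}}{d^5}. \tag{A2}
$$

All remaining cells have $d\ge7$. The displacements multiply this bound by at most $(112/110)(222/220)(770/768)^5$, which raises the coefficient to less than 10.5 meV.

On each side of the driven cell, the remaining cells of its own column have $d\ge7,11,15,\dots$, and those of the driver column have $d\ge9,13,17,\dots$. The corresponding sums of $d^{-5}$ are below $6.8\times10^{-5}$ and $2.1\times10^{-5}$. The two sides together contribute less than 1.9 μeV.

The other active columns lie at horizontal distances of at least $\ell=9,11,11,13$, and at these values increased by multiples of 12. In such a column, a cell centered at height $y$ has $d^2\ge\ell^2+[\max(|y|-1,0)]^2$, and the centers are spaced by 4. The sum of a unimodal function over these centers is at most its maximum plus one quarter of its integral. Hence

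$$
\sum_{\rm column}d^{-5}\le\frac{3}{2\ell^5}+\frac{1}{3\ell^4}\le\frac{1}{2\ell^4}. \tag{A3}
$$

The sum of $\ell^{-4}$ over all these columns is below $3.5\times10^{-4}$, so they contribute less than 1.9 μeV. Altogether,

$$
\sum w<(7.6+1.9+1.9)\ \mu\text{eV}<12\ \mu\text{eV}. \tag{A4}
$$
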